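\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The ranks of alternating groups]{A short proof of the theorem on the ranks of string C-group representations of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem, due to Fernandes and Leemans and to Mixer, that for $n\geq 12$ the group $A_n$ has string C-group representations of all ranks from $3$ to $\lfloor (n-1)/2\rfloor$. Apart from one family, all the representations come from gluing two elementary permutation groups at a point and then, if necessary, reducing the rank.
\end{abstract}

\maketitle

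\noindent \textbf{2020 Math Subj. Class:} 52B11, 20B35, 20D06.

\section{Introduction}

To give a string C-group representation of rank $r$ of a group $G$ is the same as to give an abstract regular polytope of rank $r$ on which $G$ acts as the full automorphism group~\cite[Section 2E]{arp}. It is therefore natural to ask which ranks occur for a given group.

For $S_n$ with $n\geq 4$, Fernandes and Leemans~\cite{fl} obtained every rank from $3$ to $n-1$. For $A_n$ with $n\geq 12$, Fernandes, Leemans and Mixer~\cite{flm,flm2} constructed representations of rank $\lfloor (n-1)/2\rfloor$, and with Cameron~\cite{an} they proved that no higher rank occurs. The lower ranks were supplied by Fernandes and Leemans~\cite{fl2} and by Mixer~\cite{mixer}, with the following outcome.

\begin{theorem}\label{main}
If $n\geq 12$ and $3\leq r\leq \lfloor (n-1)/2\rfloor$, then $A_n$ has a string C-group representation of rank $r$.
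\end{theorem}

Each of the two proofs examines a dozen or so families of permutation groups. Each also quotes the constructions of highest rank and the classification in rank three, and leaves some verifications to a computer. The proof below treats all ranks, including the highest and the lowest, and can be checked by hand. Beyond textbook facts, it quotes only the existence of the $11$-cell of Gr\"unbaum and Coxeter.

We use two known operations, and prove what we need about both. The first is the rank reduction of Brooksbank and Leemans~\cite{bl}, which originates in~\cite{fl} and is also used in~\cite{mixer}. The second glues two permutation groups at a point. Cunningham and Mixer~\cite{cm} studied it in order to construct self-dual representations of alternating groups; see Leemans and Mulpas~\cite{lm} for symmetric groups. The main step in Proposition~\ref{glue}, that for even groups the intersections reaching across the common point are automatically correct, is due to Cunningham and Mixer. Our contribution is to show that four kinds of pieces, each verified separately in a few lines, account for all pairs $(n,r)$, except those with $n\equiv 0\pmod 4$ and $r\leq 4$. For these we take the family $(F_3)$ of~\cite{fl2} and verify it by hand, down to $n=12$.

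The pieces themselves were suggested by the graphs in~\cite{fl2}, some of which come from~\cite{flm2}. In particular, the rank six graph given there for $n\equiv 3\pmod 4$ is a path glued to the $11$-cell, and we shall see that it yields the ranks $3$, $4$ and $5$ as well.

Section~\ref{scg} contains the definitions and rank reduction. Section~\ref{cpr} deals with gluing and with the four kinds of pieces. These are assembled in Section~\ref{proof}.

\section{String C-groups}\label{scg}

A group $G$ with a generating sequence of involutions $(\rho_0,\ldots,\rho_{r-1})$ is an \emph{sggi} of \emph{rank} $r$ if $\rho_i$ commutes with $\rho_j$ whenever $|i-j|>1$. It is a \emph{string C-group}, and the sequence is a \emph{string C-group representation} of $G$, if moreover
\[
\langle \rho_i : i\in I\rangle\cap\langle \rho_i : i\in J\rangle=\langle \rho_i : i\in I\cap J\rangle
\]
for all $I,J\subseteq\{0,\ldots,r-1\}$. The \emph{type} is the list of the orders of the products $\rho_{i-1}\rho_i$. Reversing a string C-group representation gives another one, its \emph{dual}. We write $G_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle$, which is trivial if $j<i$, and $G_{\leq j}=G_{[0,j]}$.

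The following standard criterion is obtained from \cite[Proposition 2E16(a)]{arp} by induction on the rank.

\begin{proposition}\label{crit}
An sggi $G$ of rank $r$ is a string C-group if and only if
\[
G_{[i,j-1]}\cap G_{[i+1,j]}=G_{[i+1,j-1]}\qquad\text{for all } 0\leq i<j\leq r-1.
\]
\end{proposition}

For $j=i+1$ the condition only says that $\rho_i\neq\rho_{i+1}$, which will always be evident. Next comes the case of rank reduction that we need.

\begin{proposition}[Brooksbank and Leemans~\cite{bl}]\label{red}
Let $(\rho_0,\ldots,\rho_{r-1})$, with $r\geq4$, be a string C-group representation of a simple group $G$. If $\rho_2\rho_3$ has odd order, then $(\rho_1,\rho_0\rho_2,\rho_3,\ldots,\rho_{r-1})$ is a string C-group representation of $G$ of rank $r-1$.
\end{proposition}

\begin{proof}
If $\rho_2\rho_3$ has odd order $p$, then $(\rho_0\rho_2\rho_3)^p=\rho_0$, so $\langle\rho_0\rho_2,\rho_3\rangle=\langle\rho_0,\rho_2,\rho_3\rangle$. Hence the new sequence makes $G$ an sggi, and the conditions of Proposition~\ref{crit} with $j\geq i+2$ are instances of the intersection property of the old sequence, except when $(i,j)=(0,2)$.

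For that case let $D=\langle\rho_1,\rho_0\rho_2\rangle$. Then
\[
D\cap\langle\rho_0\rho_2,\rho_3\rangle\leq\langle\rho_0,\rho_1,\rho_2\rangle\cap\langle\rho_0,\rho_2,\rho_3\rangle=\langle\rho_0,\rho_2\rangle .
\]
If the left side is larger than $\langle\rho_0\rho_2\rangle$, then the dihedral group $D$ contains the four-group $\langle\rho_0,\rho_2\rangle$, so one of $\rho_0$, $\rho_2$, $\rho_0\rho_2$ is central in $D$. In the last case $D$ is abelian. In every case $\rho_1$ commutes with $\rho_0$ or with $\rho_2$. Then $G_{\leq0}$ or $G_{\leq 1}$ is a proper nontrivial normal subgroup of $G$, a contradiction.
\end{proof}

\section{Permutation representation graphs and gluing}\label{cpr}

Permutations act on the right. The \emph{permutation representation graph} of an sggi of permutations has the points as vertices, and an edge labelled $i$ for each transposition of $\rho_i$ (see~\cite{pellicer}). If an orbit of two involutions is a path with $m\geq3$ vertices, then their product acts on it as an $m$-cycle, and they induce on it a dihedral group of order $2m$. We also use the elementary fact that $\Alt(X)$ and $\Alt(Y)$ generate $\Alt(X\cup Y)$ when $X$ and $Y$ meet and have at least three points each, and the following theorem of Jordan.

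\begin{theorem}[{\cite[Theorem 3.3E]{dm}}]\label{jordan}
A primitive group of degree $n$ that contains a cycle of prime length at most $n-3$ contains $A_n$.
\end{theorem}

Let $K=\langle\sigma_0,\ldots,\sigma_{s-1}\rangle$ be a string C-group of even permutations that is transitive on a finite set $\Omega$. Let $v\in\Omega$ be fixed by $\sigma_1,\ldots,\sigma_{s-1}$, and let $\Omega_j$ be the orbit of $v$ under $K_{\leq j}$. We call $K$ a \emph{piece}, of rank $s$ and degree $|\Omega|$, with \emph{root} $v$, if for $0\leq j\leq s-1$
\begin{equation}\tag{R}\label{R}
\text{every element of $K$ whose support lies in $\Omega_j$ belongs to $K_{\leq j}$.}
\end{equation}
This is automatic for $j=s-1$, and also for $j=0$ because $K$ contains no transposition.

\begin{proposition}[compare {\cite[Section 3]{cm}}]\label{glue}
Let $K=\langle\sigma_0,\ldots,\sigma_{s-1}\rangle$ and $L=\langle\tau_0,\ldots,\tau_{\ell-1}\rangle$ be pieces on sets $\Omega$ and $\Delta$ that meet only in their common root $v$. Then
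\[
K\circ L:=(\sigma_{s-1},\ldots,\sigma_0,\tau_0,\ldots,\tau_{\ell-1})
\]
is a string C-group representation of rank $s+\ell$ of $A_n$, where $n=|\Omega|+|\Delta|-1$.
\end{proposition}

\begin{proof}
The supports of $\sigma_i$ and $\tau_j$ are disjoint unless $i=j=0$, so the sequence defines an sggi. For $i,j\geq0$ put $H_{i,j}=\langle K_{\leq i},L_{\leq j}\rangle$, and let $\Delta_j$ be the orbit of $v$ under $L_{\leq j}$.

The supports of $\sigma_0$ and $\tau_0$ meet exactly in $v$, so $(\sigma_0\tau_0)^2$ is a $3$-cycle on $\{v\sigma_0,v,v\tau_0\}$. The supports of its conjugates under $K_{\leq i}$ all contain $v\tau_0$ and cover $\Omega_i$. The supports of its conjugates under $L_{\leq j}$ all contain $v\sigma_0$ and cover $\Delta_j$. Therefore $\Alt(\Omega_i\cup\Delta_j)\leq H_{i,j}$. In particular, the whole group is $A_n$. We claim that
\begin{equation}\label{desc}
\parbox{0.85\textwidth}{$H_{i,j}$ consists of the even permutations of $\Omega\cup\Delta$ that agree with some $a\in K_{\leq i}$ on $\Omega\setminus\Omega_i$ and with some $b\in L_{\leq j}$ on $\Delta\setminus\Delta_j$.}
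\end{equation}
The elements of $H_{i,j}$ have this form, since each of the two sets is preserved by one of $K_{\leq i}$, $L_{\leq j}$ and fixed pointwise by the other. Conversely, if $g$ has this form, then $g(ab)^{-1}\in\Alt(\Omega_i\cup\Delta_j)$, so $g\in H_{i,j}$.

We now apply Proposition~\ref{crit}. Since $K$ and $L$ are string C-groups, we need only consider the intervals running from some $\sigma_i$ to some $\tau_j$, with $(i,j)\neq(0,0)$. If $i,j\geq1$, the condition is $H_{i,j-1}\cap H_{i-1,j}=H_{i-1,j-1}$, and this is immediate from~\eqref{desc}. If $j=0$, the condition is $K_{\leq i}\cap H_{i-1,0}=K_{\leq i-1}$. By~\eqref{desc}, an element $g$ of the left side agrees with some $a\in K_{\leq i-1}$ on $\Omega\setminus\Omega_{i-1}$. Then $ga^{-1}\in K$ has its support in $\Omega_{i-1}$, so $g\in K_{\leq i-1}$ by~\eqref{R}. The case $i=0$ is symmetric.
\end{proof}

We turn to the four kinds of pieces.

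\begin{proposition}\label{P}
For $m\equiv1\pmod 4$ with $m\geq5$, the following graph defines a piece $P_m$ of rank $2$, degree $m$ and type $\{m\}$, with root $1$.
\[
\xymatrix@-0.5pc{1\ar@{-}[r]^0&2\ar@{-}[r]^1&3\ar@{-}[r]^0&4\ar@{-}[r]^1&5\ar@{.}[r]&m}
\]
\end{proposition}

\begin{proof}
Both generators have $(m-1)/2$ transpositions, so they are even. In rank two there is nothing more to check.
\end{proof}

\begin{proposition}\label{T}
For $m\equiv1$ or $2\pmod 4$ with $m\geq6$, there is a piece $T_m$ of rank $3$ and degree $m$. The type of $T_6$ is $\{3,5\}$.
\end{proposition}

\begin{proof}
On $\{1,\ldots,m\}$, with root $1$, let
\[
\sigma_0=(1\;2)(5\;6),\qquad \sigma_1=(2\;3)(4\;5)(6\;7)\cdots,\qquad \sigma_2=(3\;4)(5\;6)(7\;8)\cdots,
\]
where the products go as far as $m$ allows, and the factor $(5\;6)$ of $\sigma_2$ is omitted when $m$ is odd.
\[
\xymatrix@-0.5pc{1\ar@{-}[r]^0&2\ar@{-}[r]^1&3\ar@{-}[r]^2&4\ar@{-}[r]^1&5\ar@{-}[r]^0_{(2)}&6\ar@{-}[r]^1&7\ar@{-}[r]^2&8\ar@{.}[r]&m}
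\]
This is a transitive sggi of even permutations, and $\Omega_1=\{1,2,3\}$. Let $D=\langle\sigma_0,\sigma_1\rangle$ and $I=D\cap\langle\sigma_1,\sigma_2\rangle$, and note that $I$ fixes $1$. We must show that $I=\langle\sigma_1\rangle$, and that $(1\;2\;3)$ lies in $D$ if it lies in $T_m$.

If $m=6$, the type is $\{3,5\}$ and the stabiliser of $1$ in $D$ is $\langle\sigma_1\rangle$, so $I=\langle\sigma_1\rangle$. The group $T_6$ is $2$-transitive, and it is a quotient of the Coxeter group $[3,5]$ of order $120$. By Theorem~\ref{jordan} it contains no $3$-cycle.

If $m>6$, then $\sigma_0\sigma_1$ is the product of $(1\;3\;2)$, $(4\;5\;7\;6)$ and disjoint transpositions, so $(1\;2\;3)\in D$. The stabiliser of $1$ in $D$ is dihedral of order $8$, with central involution $z=(4\;7)(5\;6)$. If $I\neq\langle\sigma_1\rangle$, then $z\in I$. But the orbit of $2$ under $\langle\sigma_1,\sigma_2\rangle$ is a path $2,3,4,5,\ldots$, and an element of this group that fixes $2$ acts on the path as the identity or as $\sigma_2$. Since $z$ fixes $2$ and $3$ and moves $4$, we conclude that $I=\langle\sigma_1\rangle$.
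\end{proof}

\begin{proposition}\label{W}
For $s\geq3$, there is a piece $W_s=\langle\sigma_0,\ldots,\sigma_{s-1}\rangle$ of rank $s$ and degree $2s+2$. If $s\geq5$, then $\sigma_{s-4}\sigma_{s-3}$ has order $3$.
\end{proposition}

\begin{proof}
We use signed permutations of $\{\pm x_0,\ldots,\pm x_s\}$, with root $x_0$. Let $t_i=(x_i,x_{i+1})(-x_i,-x_{i+1})$ and $c_i=(x_i,-x_i)$. Take $k=0$ if $s$ is odd and $k=1$ if $s$ is even, so that $c=c_kc_{k+1}\cdots c_s$ is an even permutation. Put
\[
\sigma_k=t_kc,\qquad \sigma_i=t_i\quad(i\neq k).
\]
As $c$ commutes with $t_i$ for $i\geq k$, these generate an sggi $K$ of even permutations, and $(\sigma_k\sigma_{k+1})^3=c$. Hence
\begin{equation}\label{prod}
K_{[k,j]}=\langle t_k,\ldots,t_j\rangle\times\langle c\rangle\qquad\text{for } j>k,
\end{equation}
and $K$ is transitive. If $s\geq5$, then $s-4>k$, which gives the last assertion.

To apply Proposition~\ref{crit}, let $j\geq i+2$ and $g\in K_{[i,j-1]}\cap K_{[i+1,j]}$. As an element of the first group, $g$ preserves $\{\pm x_{j+1}\}$. If $i\geq k$, the second group is the symmetric group $\langle t_{i+1},\ldots,t_j\rangle$, so $g\in\langle t_{i+1},\ldots,t_{j-1}\rangle$ as required. Otherwise $i=0$ and $k=1$, and~\eqref{prod} gives $g\in\langle t_1,\ldots,t_{j-1},c\rangle$. For $j\geq3$ this group is $K_{[1,j-1]}$. For $j=2$ it is $\langle\sigma_1\rangle\times\langle c\rangle$, and $c\notin K_{\leq1}$ because $c$ does not preserve $\Omega_1=\{x_0,x_1,-x_2\}$; so $g\in\langle\sigma_1\rangle$. Thus $K$ is a string C-group.

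For~\eqref{R}, let $1\leq j\leq s-2$, and let $g\in K$ have its support in $\Omega_j$. If $j=k=1$, then $\Omega_j$ contains no pair of opposite points, so $g=1$. Otherwise $j>k$, so $K_{\leq j}=\langle t_0,\ldots,t_j,c\rangle$ by~\eqref{prod}, and $\Omega_j=\{\pm x_0,\ldots,\pm x_{j+1}\}$. If $k=0$, then $K=\langle t_0,\ldots,t_{s-1}\rangle\times\langle c\rangle$. Since $g$ fixes $x_s$, it lies in the first factor, and hence in $\langle t_0,\ldots,t_j\rangle$. If $k=1$, then $K_{\leq j}$ contains $c\,t_0ct_0=c_0c_1$. It therefore contains all signed permutations of $\Omega_j$ with an even number of sign changes. As $g$ is an even permutation, it is one of these.
\end{proof}

The last piece is classical. The $11$-cell~\cite{grunbaum,coxeter} (see also~\cite[Section 5]{ls}) is a string C-group representation $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)$ of type $\{3,5,3\}$ of the simple group $\PSL(2,11)$ of order $660$, in which $\langle\sigma_0,\sigma_1,\sigma_2\rangle$ and $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ are isomorphic to $A_5$.

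\begin{proposition}\label{E}
The action of this group on the cosets of $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is a piece $E$ of rank $4$, degree $11$ and type $\{3,5,3\}$, with the trivial coset as root.
\end{proposition}

\begin{proof}
The action is faithful and even because the group is simple. By the intersection property, $|\Omega_1|=6/2=3$ and $|\Omega_2|=60/10=6$. The group is primitive, its degree being prime, so by Theorem~\ref{jordan} it contains no $3$-cycle. This gives~\eqref{R} for $j=1$. An element with support in $\Omega_2$ lies in the setwise stabiliser of $\Omega_2$. That stabiliser is a proper subgroup containing $E_{\leq2}$, which has prime index, so it equals $E_{\leq2}$.
\end{proof}

Gluing and rank reduction combine as follows.

\begin{corollary}\label{low}
Suppose that there is a piece of rank $\ell\geq2$ and degree $m$ whose type has only odd entries. If $n\equiv m\pmod4$ and $n>m$, then $A_n$ has string C-group representations of all ranks from $3$ to $\ell+2$.
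\end{corollary}

\begin{proof}
Let $L=\langle\tau_0,\ldots,\tau_{\ell-1}\rangle$ be the piece. Then $P_{n-m+1}\circ L$ represents $A_n$ in rank $\ell+2$. Proposition~\ref{red} turns a representation of the form $(\alpha,\beta,\tau_j,\tau_{j+1},\ldots)$ into $(\beta,\alpha\tau_j,\tau_{j+1},\ldots)$, so we may apply it for $j=0,\ldots,\ell-2$ in turn.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Even degrees are covered by Theorem~\ref{evenhigh} when $r\geq6$, and by Theorems~\ref{two} and~\ref{zero} when $r\leq5$. Odd degrees are covered by Theorem~\ref{oddhigh} when $r\geq7$, and by Theorems~\ref{one} and~\ref{three} when $r\leq6$. Recall that the ranks of two glued pieces add, and that the degree is one less than the sum of their degrees.

\subsection{The even case}

\begin{theorem}\label{evenhigh}
If $n$ is even and $6\leq r<n/2$, then $A_n$ has a string C-group representation of rank $r$.
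\end{theorem}

\begin{proof}
Let $d=n-2r>0$. Take $P_{d+3}\circ W_{r-2}$ if $d\equiv2\pmod4$, and $T_{d+5}\circ W_{r-3}$ if $d\equiv0\pmod4$.
\end{proof}

\begin{theorem}\label{two}
If $n\equiv2\pmod4$ and $n\geq10$, then $A_n$ has string C-group representations of ranks $3$, $4$ and $5$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{low} to $T_6$.
\end{proof}

\begin{theorem}\label{zero}
If $n\equiv0\pmod4$ and $n\geq12$, then $A_n$ has string C-group representations of ranks $3$, $4$ and $5$.
\end{theorem}

\begin{proof}
For rank $5$ take $P_{n-7}\circ W_3$. For rank $4$ we use the graph $(F_3)$ of~\cite{fl2}.
\[
\xymatrix@-0.5pc{
&&&6\ar@{-}[r]^3&9\ar@{-}[r]^2&10\\
&&&5\ar@{-}[r]^3\ar@{-}[u]^0&8\ar@{-}[r]^2\ar@{-}[u]^0&11\ar@3{-}[u]_{0,1,3}\\
1\ar@{-}[r]_0&2\ar@{-}[r]_1&3\ar@{-}[r]_2&4\ar@{-}[r]_3\ar@{-}[u]^1&7\ar@{-}[r]_2\ar@{-}[u]^1&12\ar@{-}[r]_3&13\ar@{-}[r]_2&14\ar@{.}[r]&n}
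\]
That is, $G$ is the sggi generated by the even permutations
\begin{align*}
\rho_0&=(1\;2)(5\;6)(8\;9)(10\;11),\\
\rho_1&=(2\;3)(4\;5)(7\;8)(10\;11),\\
\rho_2&=(3\;4)(7\;12)(8\;11)(9\;10)\cdot(13\;14)\cdots(n-1\;\;n),\\
\rho_3&=(4\;7)(5\;8)(6\;9)(10\;11)\cdot(12\;13)\cdots(n-2\;\;n-1),
\end{align*}
where the factors after the first four are absent if $n=12$.

The subgroup $G_{[1,3]}$ fixes $1$ and is transitive on the other points, so $G$ is $2$-transitive. The orbits of $\langle\rho_1,\rho_2\rho_3\rho_2\rangle$ on which $\rho_1$ acts nontrivially are three paths: $\{2,3,12\}$, $\{4,5,11,10,6\}$, and either $\{7,8,9\}$ (if $n=12$) or $\{14,7,8,9\}$. Hence $(\rho_1\rho_2\rho_3\rho_2)^{12}$ is a $5$-cycle, and $G=A_n$ by Theorem~\ref{jordan}.

The products $\rho_0\rho_1$ and $\rho_1\rho_2$ have orders $3$ and $12$, and
\[
\theta:=(\rho_1\rho_2)^4=(7\;8\;9)(10\;11\;12)
\]
is inverted by each of $\rho_0$, $\rho_1$ and $\rho_2$. Proposition~\ref{crit} asks us to check three intersections.

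First, the stabiliser of $1$ in $G_{[0,1]}\cong S_3$ is $\langle\rho_1\rangle$. So $G_{[0,1]}\cap G_{[1,2]}=\langle\rho_1\rangle$.

Secondly, $G_{[2,3]}$ fixes $2$, and the stabiliser of $2$ in $G_{[1,2]}$ is the group $\langle\rho_2,\theta\rangle$ of order $6$. The element $\theta$ does not preserve the orbit $\{5,6,8,9,10,11\}$ of $G_{[2,3]}$. So $G_{[1,2]}\cap G_{[2,3]}=\langle\rho_2\rangle$.

Thirdly, $G_{[0,2]}/\langle\theta\rangle$ is a quotient of the Coxeter group $[3,4]$ of order $48$, so $G_{[0,2]}$ has order at most $144$. The orbit of $1$ under $G_{[0,2]}$ is $\{1,\ldots,6\}$, and $G_{[1,2]}$ has order $24$. Hence $G_{[1,2]}$ is the whole stabiliser of $1$ in $G_{[0,2]}$, and $G_{[0,2]}\cap G_{[1,3]}=G_{[1,2]}$.

Thus we have a representation of rank $4$. As $\rho_1\rho_0$ has order $3$, Proposition~\ref{red} applied to its dual gives one of rank $3$.
\end{proof}

\subsection{The odd case}

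\begin{theorem}\label{oddhigh}
If $n$ is odd and $7\leq r<n/2$, then $A_n$ has a string C-group representation of rank $r$.
\end{theorem}

\begin{proof}
Let $d=n-2r>0$. If $d\equiv1\pmod4$, take $T_{d+5}\circ W_{r-3}$. If $d\equiv3\pmod4$, then $T_{d+3}\circ W_{r-2}$ represents $A_n$ in rank $r+1$. Since $r-2\geq5$, the last assertion of Proposition~\ref{W} allows us to apply Proposition~\ref{red} to its dual.
\end{proof}

\begin{theorem}\label{one}
If $n\equiv1\pmod4$ and $n\geq13$, then $A_n$ has string C-group representations of ranks $3$, $4$, $5$ and $6$.
\end{theorem}

\begin{proof}
For ranks $3$ and $4$, apply Corollary~\ref{low} to $P_5$. For ranks $5$ and $6$, take $P_5\circ T_{n-4}$ and $T_{n-7}\circ W_3$.
\end{proof}

\begin{theorem}\label{three}
If $n\equiv3\pmod4$ and $n\geq15$, then $A_n$ has string C-group representations of ranks $3$, $4$, $5$ and $6$.
\end{theorem}

\begin{proof}
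Apply Corollary~\ref{low} to $E$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
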